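\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent\textit{Proof.} }
\begin{document}

\begin{center}
\textbf{A converse to Beurling's Tauberian theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} Beurling's Tauberian theorem extends Wiener's to
moving averages whose window $\varphi(x)$ is self-neglecting. We prove the
converse: if $\varphi$ is monotone, or slowly oscillating on its own scale
(for instance Lipschitz), and the theorem holds for $\varphi$, then $\varphi$
is self-neglecting. So the theorem fails for every self-equivarying window of
positive index, and for arbitrarily small periodic modulations of a constant
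window. The proof combines the positivity of a family of averaging operators
with a maximum principle in two complex variables. For the Gauss and Cauchy
kernels, by contrast, self-neglect is not needed.

\begin{center}\textsc{CONTENTS}\end{center}
{\small
1. Introduction\par
2. From moving averages to limit equations\par
3. Growth rates\par
4. Approximate homomorphisms, factorization\par
5. Positivity, maximum principle\par
6. Dichotomy\par
7. Monotone windows\par
8. Beyond self-neglect\par
References\par}

\section{Introduction}

This paper takes up a question arising from Bingham and Ostaszewski's study
[BinO2] of Beurling moving averages: how far can the class of windows in
Beurling's Tauberian theorem be enlarged? For background see Korevaar
[Kor, IV.11], [BinGT, \S 2.11] and [BinO1].

Throughout, $\varphi:(0,\infty)\to(0,\infty)$ is measurable. For
complex-valued $K\in L_1(\R)$ and $H\in L_\infty(\R)$ put
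\[
K*_\varphi H(x):=\int K(t)H(x+t\varphi(x))\,dt .
\]
(We drop the customary reflection of $K$, which plays no part.) Call $K$ a
\textit{Wiener kernel} if its Fourier transform $\hat K$ has no real zero.
Write $\varphi\in BT$ if, for every Wiener kernel $K$, every bounded $H$ and
every constant $c$, as $x\to\infty$,
\begin{equation}
K*_\varphi H(x)\to c\int K\quad\Longrightarrow\quad
G*_\varphi H(x)\to c\int G\quad\text{for all }G\in L_1(\R).\tag{$BT$}
\end{equation}
Subtracting $c$ from $H$, we may always take $c=0$. Wiener's Tauberian theorem
[Wie] says that the constant functions are in $BT$. Recall that $\varphi$ is
\textit{self-neglecting}, $\varphi\in SN$, if $\varphi(x)=o(x)$ and
\begin{equation}
\varphi(x+t\varphi(x))/\varphi(x)\to1\quad\text{locally uniformly in }t\in\R.
\tag{$SN$}
\end{equation}

\head{Theorem B (Beurling's Tauberian Theorem).} $SN\subseteq BT$.

\bigskip
This dates from Beurling's lectures of 1957, and was published by Moh [Moh]
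and Peterson [Pet]. Pointwise convergence in $(SN)$ suffices for it, but for
continuous or monotone $\varphi$ that is the same condition (Bloom [Blo];
[BinO1]). The monotone case is the one that arises in summability theory and
in laws of large numbers; see Bingham and Goldie [BinG1,2].

Ostaszewski [Ost] introduced the wider class $SE$ of \textit{self-equivarying}
functions. Here $\varphi(x)=O(x)$ and, for some index $\rho\ge0$,
\begin{equation}
\varphi(x+t\varphi(x))/\varphi(x)\to1+\rho t\quad
\text{locally uniformly in }t\ge0.\tag{$SE$}
\end{equation}
Theorem 2 of [BinO2] asserts that $SE\subseteq BT$. We shall see that this
needs correction, and that among reasonably regular windows no enlargement of
$SN$ is possible at all.

Say that $\varphi$ is \textit{slowly oscillating} (on its own scale),
$\varphi\in SO$, if
\begin{equation}
\varphi(x')/\varphi(x)\to1\quad\text{whenever }x,x'\to\infty\text{ and }
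(x'-x)/\varphi(x)\to0.\tag{$SO$}
\end{equation}
This is Schmidt's classical condition adapted to $\varphi$. In the language of
[BinO2, \S 5] it asks only for uniformity near $t=0$; no limit need exist at
any $t\ne0$. The class $SO$ contains $SN$, the self-equivarying functions of
positive index (\S 8) and all positive Lipschitz functions, and it is closed
under asymptotic equivalence.

\head{Theorem 1 (Converse to Beurling's Tauberian Theorem).} \textit{Let
$\varphi$ be monotone or slowly oscillating. Then $\varphi\in BT$ if and only
if $\varphi\in SN$. In particular, $SN=SO\cap BT$.}

\bigskip
We know of no earlier converse to Theorem B.

\head{Remarks.} 1. Thus $(BT)$ fails for $1+\varepsilon\sin x$, however small
$\varepsilon>0$ is. It also fails for $\sqrt x\,(2+\sin\sqrt x)$, though it
holds for $\sqrt x$.

\noindent 2. Some regularity must be assumed. Take $\varphi(x)=2+\sin x^2$,
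which is not in $SN$. The gaps between the points where $\varphi=2$ tend to
zero, and $\int K(t)H(x+2t)\,dt$ is uniformly continuous. So if
$K*_\varphi H\to0$, this convolution tends to zero too. Wiener's theorem then
gives $\int G(t)H(x+at)\,dt\to0$, uniformly for $1\le a\le3$. Hence
$\varphi\in BT$.

\noindent 3. For $\varphi(x)=\rho x$ the failure can be seen by hand. A kernel
that is positive and strictly decreasing on an interval $[a,b)$, and zero
elsewhere, is a Wiener kernel, because
$\int_0^\infty K(a+t)\sin\xi t\,dt>0$ for $\xi>0$. Take $K(t)=\rho/(1+\rho t)$
on $[0,(e-1)/\rho)$ and $H(x)=\cos(2\pi\log|x|)$. Then $K*_\varphi H\equiv0$.
But the restriction $G$ of $K$ to $[0,(\sqrt e-1)/\rho)$ gives
$G*_\varphi H(x)=-\pi^{-1}\sin(2\pi\log x)$. So [BinO2, Th.~2] fails as stated
for $\rho>0$. Its proof applies the hypothesis to a dilate of $K$. The correct
condition is given in \S 8.

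\noindent 4. In general the offending kernel is found by an existence
argument, and is complex-valued. We leave open whether it can always be taken
real.

\bigskip
The difficulty in Theorem 1 is that one kernel must annihilate a function
along the whole graph of $\varphi$, about whose global shape nothing is known.
We attach to $\varphi$ a holomorphic family of operators $P_\lambda$. For
imaginary $\lambda$, property $(BT)$ in effect confines their spectra to a real
segment. For real $\lambda$ they are positive, and if $\varphi\notin SN$ their
spectral radius somewhere exceeds $1$. A maximum principle then forces this
excess to grow at least quadratically in $\lambda$, while $(SO)$ forces it to
grow more slowly. This is carried out in \S\S 2--6, and the monotone case is
deduced in \S 7.

\section{From moving averages to limit equations}

Until the end of \S 6, $\varphi\in SO$. There are $\delta,X>0$ with
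\begin{equation}\label{two}
\tfrac12\le\varphi(x')/\varphi(x)\le2\qquad
(x,x'\ge X,\ |x'-x|\le\delta\varphi(x)).
\end{equation}
So $\varphi$ and $1/\varphi$ are locally bounded on $[X,\infty)$, and there
$\varphi(x)\le\max\{2\varphi(X),x/\delta\}$. We use the time-change of [BinG1]
and [BinO2, \S 2]:
\[
\tau(x):=\int_X^x\frac{du}{\varphi(u)},\qquad
L(y):=\log\varphi(\tau^{-1}(y)).
\]
Here $\tau$ is a locally bi-Lipschitz map of $[X,\infty)$ onto $[0,\infty)$,
and for $y=\tau(x)$
\begin{equation}\label{time}
\tau^{-1}(y+s)=x+\varphi(x)\int_0^se^{L(y+r)-L(y)}\,dr .
\end{equation}
Call $\ell:\R\to\R$ a \textit{profile} if $L(y_n+\cdot)-L(y_n)\to\ell$ locally
uniformly for some $y_n\to\infty$. Let $\Omega$ be the set of profiles.

\head{Lemma 1 (Profiles).} \textit{The profiles have a common modulus of
continuity $\omega$ on $\R$. The set $\Omega$ is compact under locally uniform
convergence, and invariant under the shifts
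$\ell\mapsto\ell(y+\cdot)-\ell(y)$. If $\varphi\notin SN$, there is a
non-constant profile.}

\pf By (\ref{two}), $|\tau^{-1}(y+s)-x|\le2|s|\varphi(x)$ for
$|s|\le\delta/2$ and large $y$. So by $(SO)$
\[
\omega(r):=\limsup_{y\to\infty}\sup_{|s|\le r}|L(y+s)-L(y)|\to0
\qquad(r\downarrow0).
\]
By the Arzel\`a--Ascoli argument, every sequence $y_n\to\infty$ has a
subsequence that yields a profile, and each profile has modulus $\omega$. A
diagonal argument shows that $\Omega$ is closed, hence compact. Invariance is
clear. If $\Omega=\{0\}$, then $L(y+s)-L(y)\to0$ locally uniformly in $s$, and
the right side of (\ref{time}) is $x+(s+o(1))\varphi(x)$. This gives $(SN)$.
As the left side is positive for each fixed $s<0$, it also gives
$\varphi(x)=o(x)$. $\square$

\bigskip
Fix $t_0\in(0,1/4]$ with $\omega(2t_0)<\log2$. For $\ell\in\Omega$ put
\[
t(y,s):=\int_0^se^{\ell(y+r)-\ell(y)}\,dr .
\]
The inverse function $s=s(y,t)$ is defined for $|t|\le t_0$, and
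$|s|\le2|t|$ there. Let $\delta_0$ be the unit mass at $0$. For
$\lambda\in\C$ and a measure $\mu=c\delta_0+J(t)\,dt$ with $J\in L_1$
supported in $[-t_0,t_0]$, define
\begin{equation}
T^\lambda_\ell(\mu)w(y):=\int e^{\lambda(s(y,t)-t)}\,w(y+s(y,t))\,\mu(dt).
\tag{$T$}
\end{equation}
For large $y$ the same definition makes sense with $L$ in place of $\ell$. By
(\ref{time}), for $K$ supported in $[-t_0,t_0]$,
\begin{equation}\label{transfer}
K*_\varphi H(x)=T^0_L(K)(H\circ\tau^{-1})(\tau(x)).
\end{equation}
We record three properties.

\medskip
\noindent(T1) $T^\lambda_\ell(\delta_0)=I$, and
$\|T^\lambda_\ell(\mu)\|\le e^{|\lambda|}\|\mu\|$ in the supremum norm.

\noindent(T2) $T^\lambda_\ell(J)w(y)=\int J_y(s)w(y+s)\,ds$, where $J_y$
vanishes for $|s|>2t_0$ and otherwise
\[
J_y(s)=e^{\lambda(s-t(y,s))}J(t(y,s))\,e^{\ell(y+s)-\ell(y)}.
\]
As an element of $L_1$, $J_y$ depends uniformly continuously on bounded
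$\lambda$ and on the increment $\ell(y+\cdot)-\ell(y)$, taken in the supremum
norm on $[-2t_0,2t_0]$. Increments of $L$ are allowed here. This is clear for
continuous $J$, and follows in general from (T1). In particular, the $J_y$ lie
in a compact subset of $L_1$, and $T^\lambda_\ell(J)$ maps $L_\infty$ into the
space $C_b$ of bounded continuous functions.

\noindent(T3) For imaginary $\lambda$,
$T^\lambda_\ell(\mu)w=e^{-\lambda y}\,T^0_\ell(e^{-\lambda t}\mu)(e^{\lambda y}w)$.

\medskip
The next step is in the spirit of the method of limit operators [RabRS].

\head{Proposition 1 (Limit equations).} \textit{Let $\varphi\in SO\cap BT$,
let $K$ be a Wiener kernel supported in $[-t_0,t_0]$, and let $\lambda$ be
imaginary. Then $T^\lambda_\ell(K)$ is injective on $L_\infty$ for every
$\ell\in\Omega$.}

\pf As $e^{-\lambda t}K$ is a Wiener kernel, by (T3) we may take $\lambda=0$.
Suppose $T^0_\ell(K)w=0$ with $w\ne0$. There are $y_0$ and $G\in L_1$,
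supported in $[-t_0,t_0]$, with $T^0_\ell(G)w(y_0)=1$. Put
$w_n(y):=(1-|y|/n)_+w(y)$. Then
\[
\|T^0_\ell(K)w_n\|_\infty=O(1/n),\qquad T^0_\ell(G)w_n(y_0)\to1 .
\]
By (T2) we may choose large $y_n$, with $y_{n+1}>y_n+2n+10$, so that for
$|y|\le n+1$ the integral kernels of $T^0_L(K)$ and $T^0_L(G)$ at $y_n+y$ are
within $1/n$ in $L_1$ of those of $T^0_\ell(K)$ and $T^0_\ell(G)$ at $y$.

The function $W:=\sum_nw_n(\cdot-y_n)$ is bounded. Also $T^0_L(K)W(y)$ is
$O(1/n)$ for $|y-y_n|\le n+1$, and zero off these intervals, while
$T^0_L(G)W(y_n+y_0)\to1$. By (\ref{transfer}), the function $H:=W\circ\tau$,
extended by zero, violates $(BT)$. $\square$

\section{Growth rates}

In \S\S 3--6 we assume $\varphi\notin SN$, fix a non-constant profile $\ell$,
and write $T^\lambda$ for $T^\lambda_\ell$. Operators act on $C_b$ unless
otherwise stated. Let $R$ be the symmetric triangular probability density on
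$[-\sqrt{12},\sqrt{12}]$, which has variance $2$. For $0<h\le t_0/8$ put
\[
R_h(t):=h^{-1}R(t/h),\qquad P_\lambda:=T^\lambda(R_h).
\]
Then $0\le\hat R_h\le1$. For real $\lambda$ the operator $P_\lambda$ is
positive, and in general $|P_\lambda w|\le P_{\Re\lambda}|w|$.

\head{Lemma 2 (Test functions).} \textit{Let $m\in C^2(\R)$ be real, with
$m-\ell$, $m'$ and $m''$ bounded. For real $\lambda$ put}
\[
u:=e^{\ell-m},\qquad w(y):=\exp\Bigl(\lambda\int_0^y(u-1)\Bigr),\qquad
Q:=\lambda^2(u-1)^2-\lambda m'u .
\]
\textit{Then $P_\lambda w/w=1+h^2Q+o(h^2)$ as $h\downarrow0$, uniformly in $y$
and in bounded $\lambda$.}

\pf With $s=s(y,t)$ we have $P_\lambda w(y)/w(y)=\int R_h(t)e^{g(t)}\,dt$,
where $g(t):=\lambda\bigl(\int_y^{y+s}u-t\bigr)$. Since
$\partial s/\partial t=e^{\ell(y)-\ell(y+s)}$,
\[
g'(t)=\lambda\bigl(e^{\ell(y)-m(y+s)}-1\bigr),\qquad
g''(t)=-\lambda m'(y+s)\,e^{2\ell(y)-m(y+s)-\ell(y+s)}.
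\]
So $(e^g)''$ equals $Q(y)$ at $t=0$, and is continuous there uniformly in $y$
and in bounded $\lambda$. Now apply Taylor's formula: $g(0)=0$, and $R_h$ has
mean $0$ and variance $2h^2$. $\square$

\head{Proposition 2 (Positive but subquadratic growth).}

\noindent(i) \textit{There are a real $\lambda_0\ne0$ and a positive
$w_0\in C_b$ such that $P_{\lambda_0}w_0\ge(1+2h^2)w_0$ for all small $h$.}

\noindent(ii) \textit{For each $\theta>0$ there is $C_\theta$ with the
following property. For each $\Lambda>0$ and all small enough $h$, the spectral
radius satisfies}
\[
r(P_\lambda)\le1+h^2(\theta^2\Lambda^2+C_\theta)\qquad(|\Re\lambda|\le\Lambda).
\]

\pf (i) Take $a<b$ with $\ell(a)\ne\ell(b)$. Let $\sigma$ be the sign of
$\ell(a)-\ell(b)$, and put $c:=|\ell(a)-\ell(b)|/7$. Let $\tilde\ell$ be a
mollification of $\ell$ with $|\tilde\ell-\ell|\le c$. Its derivatives are
bounded, as $\ell$ is uniformly continuous. Take $m=\tilde\ell-2\sigma c$ on
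$(-\infty,a]$ and $m=\tilde\ell+2\sigma c$ on $[b,\infty)$. Interpolate
linearly, and round off the two corners outside $[a,b]$. Then
\[
\sigma(\ell-m)\ge c/2\text{ on }(-\infty,a],\qquad
\sigma(\ell-m)\le-c/2\text{ on }[b,\infty),
\]
and $\sigma m'$ is a negative constant on $[a,b]$.

Let $\lambda=\sigma\nu$ with $\nu>0$. The function $w$ of Lemma 2 increases on
$(-\infty,a]$ and decreases on $[b,\infty)$, so it is bounded. For positive
constants $c_i$ we have $Q\ge c_1\nu$ on $[a,b]$, and $Q\ge c_2\nu^2-c_3\nu$
elsewhere. Fix $\nu$ so large that $Q\ge3$ everywhere, and apply Lemma 2.

(ii) Let $\chi_j(y)=\chi(y/r-j)$, $j\in\mathbb Z$, be a smooth partition of
unity, with $\chi\ge0$ supported in $[-1,1]$. Define $m$ by
\[
e^{-m}:=\sum_jc_j\chi_j,\qquad c_j:=\int\chi_j\Big/\int\chi_je^{\ell}.
\]
On the support of $\chi_j$ we have $|\log(c_je^\ell)|\le\omega(2r)$. So
$m-\ell$, $m'$ and $m''$ are bounded, and $|u-1|\le\theta/2$ if $r$ is small.
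Moreover $u-1=\sum_j(c_je^\ell-1)\chi_j$, and each term has integral zero. So
$\int_0^y(u-1)$ is bounded, and $w$ is bounded away from $0$ and $\infty$.

Now $Q+1\le\theta^2\lambda^2+C_\theta$ for all real $\lambda$ and a suitable
$C_\theta$. By Lemma 2, for real $|\lambda|\le\Lambda$ and small $h$,
\[
P_\lambda w\le\bigl(1+h^2(\theta^2\Lambda^2+C_\theta)\bigr)w .
\]
Iteration bounds the spectral radius. The complex case follows by
domination. $\square$

\section{Approximate homomorphisms, factorization}

The operator $\zeta-P_\lambda$ corresponds to the measure $\zeta\delta_0-R_h$,
whereas $(BT)$ concerns integrable kernels. If $T^\lambda$ turned convolution
into composition, we could remove the atom by convolving with any density. It
does so only approximately, but with a small error when the density is
sufficiently concentrated. We therefore remove the atom in infinitely many
stages.

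For a finite measure $\nu$ put $S(\nu)w(y):=\int w(y+t)\,\nu(dt)$, so that
$S(\nu*\nu')=S(\nu)S(\nu')$. Given $M>0$, put
\[
w^*(y):=\sup_se^{-M|s|}|w(y+s)|,
\]
and let $\|E\|_M$ be the least $\varepsilon$ such that
$|Ew|\le\varepsilon w^*$ for all $w\in C_b$. Since
\begin{equation}\label{star}
w^*(y+s)\le e^{M|s|}w^*(y),
\end{equation}
this norm is submultiplicative. It dominates the operator norm.

\head{Proposition 3 (Factorization).} \textit{Fix $h$ and
$\Lambda,M,\varepsilon>0$. There are a probability density $D$ on
$[-t_0/2,t_0/2]$ with $\hat D>0$, and operators $E(\zeta,\lambda)$ holomorphic
in $|\zeta|<2$, $|\lambda|<2\Lambda$, such that}
\[
T^\lambda\bigl(D*(\zeta\delta_0-R_h)\bigr)
=S(D)\bigl(\zeta-P_\lambda-E(\zeta,\lambda)\bigr),\qquad
\|E(\zeta,\lambda)\|_M\le\varepsilon .
\]
\textit{For real $\zeta,\lambda$, the operator $E(\zeta,\lambda)$ preserves
real functions.}

\pf Put $\mu:=\zeta\delta_0-R_h$, and let $U_a$ be the uniform density on
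$[-a,a]$. We choose $a_1,a_2,\dots$ inductively, with
$0<a_n\le2^{-n-1}t_0$ and $e^{Ma_n}\le5/4$, and put
\[
D_0:=\delta_0,\qquad D_n:=D_{n-1}*\tfrac13(2\delta_0+U_{a_n}),\qquad
A_n:=S(D_n)^{-1}T^\lambda(D_n*\mu).
\]
The Neumann series for each factor gives $\|S(D_n)^{-1}\|_M\le4^n$. Also
$A_0=\zeta-P_\lambda$.

Suppose $a_1,\dots,a_n$ have been chosen. Write $D_n*\mu=c\delta_0+J$, where
$c$ and $J\in L_1$ are affine in $\zeta$. With $a=a_{n+1}$ we have
$A_{n+1}-A_n=\frac13S(D_{n+1})^{-1}F_a$, where
\[
F_a:=c\bigl(T^\lambda(U_a)-S(U_a)\bigr)+T^\lambda(U_a*J-J)
+\bigl(I-S(U_a)\bigr)T^\lambda(J).
\]
Each of these three terms is an integral operator whose kernel vanishes for
$|s|>1$. We claim that the $L_1$-norms of the kernels tend to $0$ with $a$,
uniformly in $y,\zeta,\lambda$. For the first term, the kernel of
$T^\lambda(U_a)$ is $(1+o(1))/2a$ on an interval with end-points
$\pm a(1+o(1))$, and zero elsewhere. For the second, use (T1). For the third,
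use (T2), the uniform continuity of $\ell$, and the uniform continuity of
translation on compact subsets of $L_1$.

So $\|F_a\|_M\to0$, and for small $a_{n+1}$
\[
\|A_{n+1}-A_n\|_M\le2^{-n-1}\varepsilon .
\]
The singular part of $D_n$ is $(2/3)^n\delta_0$. So for small $a_{n+1}$ we also
have $\|D_{n+1}-D_n\|\le(2/3)^n$ in total variation. This completes the
induction.

Thus $D_n$ converges in total variation to a probability density $D$, and
\[
\hat D(\xi)=\prod_{n\ge1}\frac13\Bigl(2+\frac{\sin a_n\xi}{a_n\xi}\Bigr)>0 .
\]
Put $E:=A_0-\lim A_n$, a uniform limit of holomorphic functions, and let
$n\to\infty$ in $T^\lambda(D_n*\mu)=S(D_n)A_n$. $\square$

\section{Positivity, maximum principle}

A small perturbation can destroy spectrum that is not isolated. The following
Harnack inequality will show that $E$ does not destroy the spectrum supplied
by Prop.~2(i).

\head{Lemma 3 (Harnack inequality).} \textit{Fix $h$, and put
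$P:=P_{\lambda_0}$. There are $M,\varepsilon_0,C_0>0$ such that, if
$1\le\zeta\le2$, $\|E\|_M\le\varepsilon_0$, and $v\in C_b$ satisfies}
\[
v\ge0,\qquad\zeta v=1+Pv+Ev,
\]
\textit{then $v^*\le C_0v$.}

\pf The kernel of $P$ is bounded, vanishes for $|s|>1$, and is bounded below by
a positive constant for $|s|\le h$. So for some $n$ the kernel of $P^n$ is
bounded below by a positive constant for $|s|\le2$. Hence
\[
Pv(y+s)\le CP^nv(y)\qquad(|s|\le1).
\]
Put $\varepsilon:=\|E\|_M$. The equation gives
\[
1+Pv\le2v+\varepsilon v^*,\qquad v\le1+Pv+\varepsilon v^* .
\]
Iterating the first inequality and using (\ref{star}), we get
$P^nv\le2^nv+C_M\varepsilon v^*$. Here $C_M$ denotes a constant that may depend
on $M$. Together these estimates yield
\begin{equation}\label{harnack}
v(y+s)\le C_1v(y)+C_M\varepsilon v^*(y)\qquad(|s|\le1),
\end{equation}
with $C_1$ independent of $M$. Choose $M$ with $e^M=2(C_1+1)$, and then
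$\varepsilon_0$ with $C_M\varepsilon_0\le1/2$.

For $|s|>1$, apply (\ref{harnack})at the point $y':=y+s-\operatorname{sgn}s$, and then (\ref{star}):
\[
v(y+s)\le(C_1+1)v^*(y')\le\tfrac12e^{M|s|}v^*(y).
\]
So the supremum defining $v^*(y)$ may be restricted to $|s|\le1$. Now
(\ref{harnack}) gives $v^*\le C_1v+v^*/2$. $\square$

\bigskip
The next lemma is a known consequence of Hartogs' continuity argument; cf.
S\l odkowski [Slo]. It needs no estimate on the size of the inverse, which is
essential here. We include the proof.

\head{Lemma 4 (Maximum principle for singular sets).} \textit{Let
$B\subseteq\C^2$ be compact, and let $A(\kappa,z)$ be operator-valued and
holomorphic near $B$. Let $\Sigma$ be the set of points of $B$ at which $A$ is
not invertible. Let $f$ be a polynomial with $\partial f/\partial z\ne0$ on
$B$. If $\Re f\le0$ on $\Sigma\cap\partial B$, then $\Re f\le0$ on $\Sigma$.}

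\pf Suppose not. For small $\gamma>0$, the function $\Re f(p)+\gamma|p|^2$
attains its maximum over the compact set $\Sigma$ at an interior point
$q=(\kappa_0,z_0)$ of $B$. The polynomial
\[
g(p):=f(p)-f(q)+2\gamma\langle p-q,q\rangle
\]
then satisfies $g(q)=0$, and $\Re g(p)\le-\gamma|p-q|^2$ on $\Sigma$. For small
$\gamma$ we also have $\partial g/\partial z\ne0$ at $q$.

By the implicit function theorem, the equation $g=t$ has a solution
$p_t(\kappa)=(\kappa,z_t(\kappa))\in B$ for $|\kappa-\kappa_0|\le r$ and
$0\le t\le t_1$, say. It is holomorphic in $\kappa$ and jointly continuous, and
$p_0(\kappa_0)=q$. None of these points except $q$ lies in $\Sigma$. So
$\|A(p_t(\kappa))^{-1}\|$ is bounded on the compact set
$|\kappa-\kappa_0|=r$, $0\le t\le t_1$. By the maximum modulus theorem, the same
bound holds at $\kappa=\kappa_0$ for $t>0$. Letting $t\downarrow0$ shows that
$A(q)$ is invertible, a contradiction. $\square$

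\section{Dichotomy}

\noindent\textit{Proof of Theorem 1 for $\varphi\in SO$.} Sufficiency is
Theorem B. For necessity, suppose that $\varphi\in BT$ but $\varphi\notin SN$.

\medskip
\noindent\textit{Choice of constants.} Take $\lambda_0$ from Prop.~2(i). Put
$\theta:=1/(240|\lambda_0|)$, choose $N\ge1$ with $N^2\ge C_\theta$, and put
\[
Z:=240N,\qquad\Lambda:=|\lambda_0|Z,\qquad\text{so that}\quad
\theta^2\Lambda^2+C_\theta\le2N^2 .
\]
Fix $h$ so small that both parts of Prop.~2 hold and $13N^2h^2\le1/4$. Consider
the box
\[
B:=\{(\kappa,z):0\le\Re\kappa\le3N,\ |\Im\kappa|\le2N,\
0\le\Re z\le Z,\ |\Im z|\le Z\},
\]
and on it put
\[
\zeta:=1+h^2\kappa^2,\qquad\lambda:=\lambda_0z .
\]
Then $|\zeta-1|\le1/4$ and $|\lambda|<2\Lambda$.

On the face $\Re\kappa=3N$ we have $|\zeta|\ge1+5N^2h^2>r(P_\lambda)$. So
$\zeta-P_\lambda$ is invertible there, with uniformly bounded inverse by
compactness. At $(\kappa,z)=(3N,1)$ the Neumann series gives
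$(\zeta-P_{\lambda_0})^{-1}1\ge1/\zeta$.

Take $M,\varepsilon_0,C_0$ from Lemma 3. Apply Prop.~3 with
$\varepsilon\le\min\{\varepsilon_0,1/4,h^2/(2C_0)\}$, and put
\[
A(\kappa,z):=\zeta-P_\lambda-E(\zeta,\lambda).
\]
We take $\varepsilon$ so small that also
\begin{equation}\label{face}
A\text{ is invertible on the face }\Re\kappa=3N,\qquad A(3N,1)^{-1}1\ge0 .
\end{equation}
Let $\Sigma\subseteq B$ be the set where $A$ is not invertible.

\medskip
\noindent\textit{Step 1: $\Sigma$ has no point with $\Re z=0$ and
$\Re\kappa>0$.} At such a point $\lambda$ is imaginary and
$\zeta\notin(-\infty,1]$. So $K:=D*(\zeta\delta_0-R_h)$, whose transform is
$\hat D\,(\zeta-\hat R_h)$, is a Wiener kernel supported in $[-t_0,t_0]$.

We show first that $A$ is bounded below. If not, there are $w_n$ with
$\|w_n\|_\infty=1$ and $\|Aw_n\|_\infty\to0$. By Prop.~3,
$T^\lambda(K)w_n\to0$ uniformly. Also
\[
\|P_\lambda w_n\|_\infty\ge|\zeta|-\varepsilon-o(1)\ge\tfrac12-o(1),
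\]
so for large $n$ there are $y_n$ with $|P_\lambda w_n(y_n)|\ge1/4$. Along a
subsequence, $\ell(y_n+\cdot)-\ell(y_n)\to\ell_1\in\Omega$ by Lemma 1, and
$w_n(y_n+\cdot)\to w$ weak$^*$ in $L_\infty$. By (T2),
\[
T^\lambda_{\ell_1}(K)w=0,\qquad|T^\lambda_{\ell_1}(R_h)w(0)|\ge1/4 .
\]
This contradicts Prop.~1.

An operator that is bounded below and is a norm limit of invertible operators
is itself invertible. So within the connected set
$B\cap\{\Re z=0,\ \Re\kappa>0\}$, the points of invertibility form an open and
closed subset. It is non-empty by (\ref{face}), which proves Step 1.

\medskip
\noindent\textit{Step 2: $\Sigma$ contains a point $(\kappa_*,1)$ with
$1\le\kappa_*\le3N$.} Suppose not. Then $v_\kappa:=A(\kappa,1)^{-1}1$ is a real
function, norm-continuous in $\kappa\in[1,3N]$. Whenever $v_\kappa\ge0$,
Lemma 3 gives $|Ev_\kappa|\le\frac12h^2v_\kappa$, and so
\begin{equation}\label{super}
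1+P_{\lambda_0}v_\kappa\le(\zeta+\tfrac12h^2)v_\kappa .
\end{equation}
In particular $v_\kappa\ge1/2$. So $\{\kappa:v_\kappa\ge0\}$ is open and closed
in $[1,3N]$. It contains $3N$ by (\ref{face}), and hence it contains $1$.

For $v:=v_1$, (\ref{super}) gives $P_{\lambda_0}v\le(1+\frac32h^2)v$. As
$v\ge1/2$, we have $w_0\le Cv$ for some $C$. So by Prop.~2(i), for all $n$,
\[
(1+2h^2)^nw_0\le P_{\lambda_0}^nw_0\le C(1+\tfrac32h^2)^nv ,
\]
which is impossible.

\medskip
\noindent\textit{Step 3: the maximum principle.} Take
\[
f(\kappa,z):=f_1(\kappa)+f_2(z),\qquad
f_1(\kappa):=\kappa+\frac{\kappa^3}{N^2},\qquad
f_2(z):=-\frac z2+\frac{z^2}{8Z}.
\]
Then $\partial f/\partial z\ne0$ on $B$, since $|z|<2Z$. For $\kappa=a+ib$,
\[
\Re f_1=a\bigl(1+(a^2-3b^2)/N^2\bigr).
\]
This is at most $30N$ on $B$, and at most $0$ when $a=0$ or $|b|=2N$. For
$z=\alpha+i\beta$, on $B$,
\[
\Re f_2\le-\frac{3\alpha}8-\frac{\beta^2}{8Z}.
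\]
This is at most $0$ on $B$, and at most $-Z/8=-30N$ when $\alpha=Z$ or
$|\beta|=Z$.

So $\Re f\le0$ on the faces $a=0$, $|b|=2N$, $\alpha=Z$ and $|\beta|=Z$. The
rest of $\partial B$ misses $\Sigma$, by (\ref{face}) and Step 1. By Lemma 4,
$\Re f\le0$ on $\Sigma$. But the point found in Step 2 has
$f(\kappa_*,1)\ge1-\frac12>0$, a contradiction. $\square$

\head{Remark.} As $t_0$ was only required to be small, we obtain a dichotomy
for $\varphi\in SO$. Either $(BT)$ holds for all Wiener kernels, or it fails
for Wiener kernels of arbitrarily small support.

\section{Monotone windows}

A monotone function need not be slowly oscillating. But a shear of its graph
makes it Lipschitz, and merely translates the kernel.

\bigskip
\noindent\textit{Proof of Theorem 1 for monotone $\varphi$.} Let
$\varphi\in BT$ be non-decreasing. We show first that
\begin{equation}\label{jump}
\varphi(x+)\le16\,\varphi(x-)\quad\text{for all large }x .
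\end{equation}
Suppose this fails at points $x_n\to\infty$. Let $(b_n,B_n)$ be one of the pairs
$(\varphi(x_n-),\varphi(x_n))$, $(\varphi(x_n),\varphi(x_n+))$ for which
$B_n\ge4b_n$. By monotonicity, no interval $[x+\varphi(x),x+2\varphi(x)]$ meets
$(x_n+2b_n,x_n+B_n)$. Let $H$ be the indicator of the union of the latter
intervals, and let $K$ be a Wiener kernel supported in $[1,2]$ (\S 1,
Remark 3). Then $K*_\varphi H\equiv0$. But the mean of $H$ over
$[x,x+\varphi(x)]$ is at least $1/2$, either at $x=x_n$ or in the limit
$x\downarrow x_n$. This contradicts $(BT)$, and proves (\ref{jump}).

Each large $\tilde x$ is uniquely of the form $x+a$ with
$\varphi(x-)\le a\le\varphi(x+)$. Put $\psi(\tilde x):=a$. Both $x$ and $a$ are
non-decreasing in $\tilde x$. So $\psi$ is Lipschitz, and hence in $SO$. Also
\[
\psi(x+\varphi(x))=\varphi(x),\qquad
K*_\psi H(x+\varphi(x))=K(\cdot-1)*_\varphi H(x).
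\]

Let $K$ be a Wiener kernel with $K*_\psi H\to0$. Since $\varphi\in BT$, the
last identity gives $G*_\varphi H\to0$ for all $G\in L_1$, and so uniformly on
compact subsets of $L_1$. Now
\[
G*_\psi H(x+a)=\int G(t)H(x+c(1+t)\varphi(x))\,dt,\qquad c:=a/\varphi(x),
\]
and $1/16\le c\le16$ by (\ref{jump}). The kernels $c^{-1}G(\cdot/c-1)$
therefore lie in a compact set, and $G*_\psi H\to0$. Thus $\psi\in BT$, and
$\psi\in SN$ by \S 6.

Finally, fix $b>0$ and put $\tilde x_\pm:=x+\varphi(x)\pm(b+1)\varphi(x)$. Then
$\psi(\tilde x_\pm)\sim\varphi(x)$, so the corresponding abscissae are
\[
\tilde x_\pm-\psi(\tilde x_\pm)=x\pm(b+1+o(1))\varphi(x).
\]
By monotonicity, for large $x$ and $|t|\le b$, the value
$\varphi(x+t\varphi(x))$ lies between $\psi(\tilde x_-)$ and
$\psi(\tilde x_+)$. This gives $(SN)$. Also $\varphi(x)=o(x+\varphi(x))$, so
$\varphi(x)=o(x)$.

For non-increasing $\varphi$ the argument is the mirror image. Use the
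intervals $(x_n-B_n,x_n-2b_n)$, a kernel supported in $[-2,-1]$, and the shear
$\tilde x=x-a$. $\square$

\section{Beyond self-neglect}

Outside $SN$ the condition on the kernel has to change. For $\varphi\in SE$ the
right condition involves the characters $(1+\rho t)^{i\xi}$ of the Popa group
$\mathbb G^\rho_+:=(-1/\rho,\infty)$ of [BinO2, \S 3]; cf. [BinO3]. It is a
direct consequence of Wiener's theorem.

\head{Proposition 4 (Self-equivarying windows).} \textit{Let $\varphi\in SE$
have index $\rho>0$. Then $\varphi(x)\sim\rho x$. For $K\in L_1$ vanishing off
$\mathbb G^\rho_+$, the following are equivalent:}

\noindent(i) \textit{for every bounded $H$, $K*_\varphi H\to0$ implies
$G*_\varphi H\to0$ for all $G\in L_1$ vanishing off $\mathbb G^\rho_+$;}

\noindent(ii) \textit{$\int K(t)(1+\rho t)^{i\xi}\,dt\ne0$ for all real $\xi$.}

\pf Put $x_{n+1}:=x_n+\varphi(x_n)$, with $x_0$ large. By $(SE)$, the sequence
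$\varphi(x_n)$ increases, so $x_n\to\infty$, and
\[
(\varphi(x_{n+1})-\varphi(x_n))/(x_{n+1}-x_n)\to\rho .
\]
Hence $\varphi(x_n)\sim\rho x_n$. Uniformity in $(SE)$ for $0\le t\le1$ gives
$\varphi(x)\sim\rho x$.

By continuity of dilation in $L_1$, we may now take $\varphi(x)=\rho x$. The
substitutions $x=e^y$ and $1+\rho t=e^s$ turn $K*_\varphi H$ into an ordinary
convolution, whose kernel has the transform in (ii). So (ii) implies (i), by
Wiener's theorem. If (ii) fails at $\xi$, then $H(x)=|x|^{i\xi}$ violates
(i). $\square$

\bigskip
Some kernels work for every slowly oscillating window of order $o(x)$. Among
them is the Gauss kernel, which arises in Borel summability, the original
application of Theorem B.

\head{Theorem 2 (Gauss and Cauchy kernels).} \textit{Let $\varphi\in SO$ with
$\varphi(x)=o(x)$, and let $K(t)$ be $(2\pi)^{-1/2}e^{-t^2/2}$ or
$1/(\pi(1+t^2))$. If $H$ is bounded and $K*_\varphi H\to c$, then
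$G*_\varphi H\to c\int G$ for all $G\in L_1$.}

\pf Take $c=0$. By weak$^*$ compactness, it suffices to show that if
$x_n\to\infty$ and $H(x_n+\varphi(x_n)\,\cdot)\to H_\infty$ weak$^*$, then
$H_\infty=0$. For $a>0$ put $u(x,a):=\int K(t)H(x+at)\,dt$, and define
$u_\infty$ from $H_\infty$ in the same way.

The function $u$ is a bounded martingale along a continuous process $Y$ that
starts from any given $(x,a)$ and runs until it reaches the axis $a=0$. For the
Cauchy kernel, $Y$ is planar Brownian motion. For the Gauss kernel,
$Y_r=(x+W_r,\sqrt{a^2-r})$, with $W$ linear Brownian motion.

Fix $|b|<\delta$ and $a>2$, and start $Y$ from
$(x_n+b\varphi(x_n),a\varphi(x_n))$. By (\ref{two}), this point is outside the
closure $F$ of the region under the graph of $\varphi$ on $[X,\infty)$. Stop
$Y$ when it reaches $F$ or the axis. Since $\varphi(x_n)=o(x_n)$, scaling shows
that with probability tending to $1$ its abscissa stays above $x_n/2$.

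On that event $Y$ reaches $F$ before the axis, as $1/\varphi$ is locally
bounded. The stopping point $(x',a')$ is a limit of points from both sides of
the graph. So $a'/\varphi(x')\to1$ by $(SO)$, and
$u(x',a')=K*_\varphi H(x')+o(1)\to0$, uniformly on the event. Optional stopping
gives
\[
u_\infty(b,a)=\lim_nu(x_n+b\varphi(x_n),a\varphi(x_n))=0 .
\]
As $u_\infty$ is real-analytic in the upper half-plane, it vanishes
identically. Letting $a\downarrow0$ gives $H_\infty=0$. $\square$

\bigskip
\begin{center}\textbf{References}\end{center}

\noindent[BinG1] N. H. Bingham and C. M. Goldie, On one-sided Tauberian
conditions. \textsl{Analysis} \textbf{3} (1983), 159--188.

\noindent[BinG2] N. H. Bingham and C. M. Goldie, Riesz means and
self-neglecting functions. \textsl{Math. Z.} \textbf{199} (1988), 443--454.

\noindent[BinGT] N. H. Bingham, C. M. Goldie and J. L. Teugels,
\textsl{Regular variation}, 2nd ed., Cambridge University Press, 1989.

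\noindent[BinO1] N. H. Bingham and A. J. Ostaszewski, Beurling slow and regular
variation. \textsl{Trans. London Math. Soc.} \textbf{1} (2014), 29--56.

\noindent[BinO2] N. H. Bingham and A. J. Ostaszewski, Beurling moving averages
and approximate homomorphisms. arXiv:1407.4093. (Statements and numbering are
quoted from the arXiv text.)

\noindent[BinO3] N. H. Bingham and A. J. Ostaszewski, General regular
variation, Popa groups and quantifier weakening. \textsl{J. Math. Anal. Appl.}
\textbf{483} (2020), 123610.

\noindent[Blo] S. Bloom, A characterization of B-slowly varying functions.
\textsl{Proc. Amer. Math. Soc.} \textbf{54} (1976), 243--250.

\noindent[Kor] J. Korevaar, \textsl{Tauberian theory: A century of
developments}. Grundl. math. Wiss. \textbf{329}, Springer, 2004.

\noindent[Moh] T. T. Moh, On a general Tauberian theorem.
\textsl{Proc. Amer. Math. Soc.} \textbf{36} (1972), 167--172.

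\noindent[Ost] A. J. Ostaszewski, Beurling regular variation, Bloom dichotomy,
and the Go\l\c{a}b--Schinzel functional equation. \textsl{Aequationes Math.}
\textbf{89} (2015), 725--744.

\noindent[Pet] G. E. Peterson, Tauberian theorems for integrals II.
\textsl{J. London Math. Soc.} (2) \textbf{5} (1972), 182--190.

\noindent[RabRS] V. Rabinovich, S. Roch and B. Silbermann, \textsl{Limit
operators and their applications in operator theory}. Birkh\"auser, 2004.

\noindent[Slo] Z. S\l odkowski, Analytic set-valued functions and spectra.
\textsl{Math. Ann.} \textbf{256} (1981), 363--386.

\noindent[Wie] N. Wiener, Tauberian theorems. \textsl{Ann. of Math.}
\textbf{33} (1932), 1--100.

\end{document}
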